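# Long-lived vortex solitons of arbitrary charge in spin-orbit-coupled atomic-molecular condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent numerical study of the two-dimensional (2D) atomic-molecular Bose-Einstein condensate (BEC) with quadratic nonlinearity and spin-orbit coupling (SOC) found vortex solitons with charges $(S,S+1,2S+1)$, $S\le5$, in a parameter region that shrinks as $S$ grows. Here we prove that they exist for every $S$, every norm $N$ and every SOC strength $\lambda$, below a critical detuning $\alpha_S>\lambda^2$. We find that $\alpha_S-\lambda^2$ is of order $S^{-4/3}$ at large $S$. The solitons are stable for all time against perturbations with a sufficiently high discrete rotational symmetry. Under arbitrary perturbations, they survive for a time that diverges as a power of $S$ and exponentially in $\lambda^2/N$. At strong SOC, the growth rate of any azimuthal instability is negligible even in comparison with the binding energy, which we compute to leading exponential order. Pure vortex solitons of every charge are also shown to exist in three dimensions (3D).

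*Keywords*: atomic-molecular Bose-Einstein condensate; spin-orbit coupling; excited-state solitons; azimuthal instability

## I. Introduction

Quadratic nonlinearity supports multidimensional solitons without collapse, but in a uniform medium its vortex rings are split by the azimuthal instability [1]. SOC offers a possible remedy. It stabilizes 2D semi-vortices in cubic media [2], and excited states with $S\le5$ were found to be stable when it is combined with spatially modulated dipolar repulsion [3].

Kong *et al.* applied SOC to the quadratic atomic-molecular system. In 3D they obtained semi-vortices and left excited states as an open problem [4]. In 2D they computed the ground-state (GS) branch, $S=0$, and excited-state (ES) branches up to $S=5$, testing stability by simulations [5]. They report that each branch disappears below a minimum SOC strength and above a critical detuning, and they attribute the ES solitons to the 2D geometry. The closest rigorous work is that of Inui [6], who proved the existence of small semi-vortices of every winding in the cubic 2D system and left their stability open. The logarithmic energy gain used below appears in that work. Related estimates for dispersion laws with a ring of minima are given in [7].

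In this work, we treat all charges analytically. Section III gives the existence region, stability within symmetry classes, and binding laws that are uniform in $S$. Section IV deals with arbitrary perturbations, and Sec. V with 3D. For arbitrary perturbations we prove bounds on lifetimes and growth rates. We do not claim stability for infinite time in that class.

## II. Model

With $\partial_\pm=\partial_x\pm i\partial_y$ and $\lambda>0$, the equations of [4,5] are
$$
\begin{aligned}
i\partial_t\phi_1&=-\tfrac12\nabla^2\phi_1+\lambda\partial_-\phi_2-\psi\phi_2^*,\\
i\partial_t\phi_2&=-\tfrac12\nabla^2\phi_2-\lambda\partial_+\phi_1-\psi\phi_1^*,\\
i\partial_t\psi&=-\tfrac14\nabla^2\psi-\phi_1\phi_2-\alpha\psi .
\end{aligned}\tag{1}
$$
We work in 2D until Sec. V. For spinors, put
$$D\phi=(-\partial_-\phi_2,\partial_+\phi_1),\qquad \sigma\phi=(\phi_2,\phi_1),\qquad [f,g]=\tfrac12(f_1g_2+f_2g_1).$$
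The operator $D$ is self-adjoint, and $D^2=-\nabla^2$. Measure length, time and amplitude in units of $\lambda^{-1}$, $\lambda^{-2}$ and $\lambda^2$, and remove the phases $e^{it/2}$ from $\phi$ and $e^{it}$ from $\psi$. Then
$$
i\partial_t\phi=\tfrac12(D-1)^2\phi-\psi\sigma\phi^*,\qquad
i\partial_t\psi=(-\tfrac14\nabla^2+\delta)\psi-\phi_1\phi_2. \tag{2}
$$
The control parameters are
$$\delta=1-\alpha/\lambda^2,\qquad n=N/\lambda^2,\qquad j=S+\tfrac12 .$$

Let $\|\cdot\|$ be the $L^2$ norm, $U=(\phi,\psi)$, $\delta_\pm=\max(\pm\delta,0)$, and
$$n_a=\|\phi\|^2,\qquad T=\|(D-1)\phi\|^2,\qquad I=\mathrm{Re}\int\psi^*\phi_1\phi_2 .$$
The flow conserves the norm $\mathcal N(U)=n_a+2\|\psi\|^2=n$ and the energy, which we shift by a multiple of the norm:
$$
E=Q-2I,\qquad Q=\tfrac12T+\tfrac12\delta_-n_a+\tfrac14\|\nabla\psi\|^2+\delta_+\|\psi\|^2\ge0 .
$$
Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|\|\nabla f\|$ gives, for $\mathcal N(U)\le n$,
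$$2|I|\le \tfrac14T+C(n+\sqrt n)\,n_a. \tag{3}$$
Thus $E$ and $\mathcal N$ control the $H^1$ norm. Time-dependent solutions are taken in $H^2$, where they are global by the Brezis–Gallouet argument [8]. The positive constants $c,C$ may change from line to line. Unless stated otherwise, they are absolute.

A field belongs to *harmonic* $\ell$ if its components are radial functions times $e^{i\nu\theta}$, with windings $\nu=S+\ell$, $S+1+\ell$ and $2S+1+\ell$. Let $X_S\subset H^1$ be harmonic $0$. Let $X_{S,m}$ be the $m$-fold symmetric class, spanned by the harmonics divisible by $m$. Both spaces are invariant under the flow.

A *soliton* is a solution $(e^{i\varepsilon t/2}\phi,e^{i\varepsilon t}\psi)$ with $0\ne U\in X_S$ and $\varepsilon\ge\delta_-$. Its chemical potential in Eq. (1) is $\mu=-\lambda^2(1+\varepsilon)/2$, so the last condition means $\mu\le-\max(\lambda^2,\alpha)/2$. It obeys
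$$
\begin{aligned}
H_a\phi&=\psi\sigma\phi^*, & H_a&=\tfrac12[(D-1)^2+\varepsilon],\\
H_m\psi&=\phi_1\phi_2, & H_m&=-\tfrac14\nabla^2+\delta+\varepsilon .
\end{aligned}\tag{4}
$$
Hence $U\in H^2$, and
$$T+\varepsilon n_a=4I,\qquad \tfrac14\|\nabla\psi\|^2+(\delta+\varepsilon)\|\psi\|^2=I. \tag{5}$$
A *least-energy soliton* minimizes $E$ in $X_S$ at norm $n$.

Two lemmas are used throughout. For $\kappa>0$, put $\|f\|_{(\kappa)}^2=\|(D-1)f\|^2+\kappa^2\|f\|^2$. For scalar $f$, replace $D$ by $|\nabla|$. Since $|D|=|\nabla|$, the norm of a spinor bounds those of its components.

**Lemma 1.** *If $f$ has winding $\pm\nu$, with $\nu\ge1$, then*
$$\|f\|_\infty^2\le\frac{\|\nabla f\|^2}{2\pi\nu},\qquad \|f\|_\infty^2\le\frac C\nu(1+\kappa^{-3/2})\|f\|_{(\kappa)}^2, \tag{6}$$
$$\|f\|_4^4\le C\kappa^{-2}\|f\|_{(\kappa)}^4\left[\ln\Big(1+\frac1{\nu\kappa^{3/2}}\Big)+\frac1\nu\right]. \tag{7}$$
*For winding zero, (7) holds with $\nu=1$.*

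*Proof.* The first bound follows by integrating $2|f||\partial_rf|\le(r/\nu)(|\partial_rf|^2+\nu^2|f|^2/r^2)$.

Split $f=f_<+f_>$ at wavenumber $2$ if $\kappa\le1$, and take $f_>=f$ otherwise. Then $\|\nabla f_>\|\le2\|f\|_{(\kappa)}$ and $\|f\|\le\|f\|_{(\kappa)}/\kappa$. So $f_>$ satisfies both remaining bounds by the first one. For winding zero, use Ladyzhenskaya's inequality instead.

For $f_<$ we use Krasikov's inequality [9]: for $\nu>1/2$ and $x\ge0$,
$$J_\nu(x)^2\le\frac2\pi|x^2-a^2|^{-1/2},\qquad a^2=\nu^2-\tfrac14 .$$
Since $J_0^2\le\min(1,2/\pi x)$, the function $J_0$ obeys the bound for $\nu=1$ up to a constant. We also need the Poisson integral
$$\frac1\pi\int_{\mathbb R}\frac{\kappa|s|^{-1/2}ds}{(s-x)^2+\kappa^2}=\sqrt2\,\mathrm{Re}\,(\kappa-ix)^{-1/2}.$$
Apply Cauchy–Schwarz to the Hankel transform, and note that $k(kr+a)^{-1/2}\le2(r+a)^{-1/2}$ for $k\le2$. This gives
$$
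\begin{aligned}
|f_<(r)|^2&\le\frac{\|f\|_{(\kappa)}^2}{2\pi}\int_0^2\frac{J_\nu(kr)^2k\,dk}{(k-1)^2+\kappa^2}
\le\frac{C\kappa^{-1}\|f\|_{(\kappa)}^2}{(r+a)^{1/2}[(r-a)^2+\kappa^2r^2]^{1/4}}\\
&\le\frac{C\kappa^{-1}\|f\|_{(\kappa)}^2}{(|r^2-a^2|+\kappa a^2)^{1/2}},
\end{aligned}\tag{8}
$$
which proves (6).

Put $y=1/(a\kappa^{3/2})$. Where $|r^2-a^2|\le\kappa^{-2}$, integrate the square of (8). Elsewhere, multiply the supremum of (8) by $\|f\|^2$. The two contributions to $\|f_<\|_4^4$ are at most $C\kappa^{-2}\|f\|^4_{(\kappa)}$ times $\ln(1+y^2)$ and $\min(1,y)$, respectively. This proves (7). ∎

For a profile $F(\xi)$, where $k=1+\kappa\xi>0$, define the spinor $F^{(\ell)}$ by its unitary Fourier transform,
$$\widehat{F^{(\ell)}}(k,\vartheta)=(4\pi\kappa k)^{-1/2}F(\xi)\,e^{i(S+\ell)\vartheta}(1,ie^{i\vartheta}).$$
On it $D$ acts as multiplication by $k$, and $\|F^{(\ell)}\|^2=\int|F|^2d\xi$. Every spinor of harmonic $\ell$ in the spectral subspace $D>0$ has this form.

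**Lemma 2.** *The Fourier transform of $[F^{(\ell)},G^{(\ell')}]$ at $(q,\vartheta)$ is*
$$
\frac{i\kappa}{4\pi^2}e^{i(2j+\ell+\ell')\vartheta}\iint F(\xi)G(\xi')\frac{\cos[(j+\ell)\beta-(j+\ell')\beta']}{\sqrt{(k+k')^2-q^2}}\,d\xi\,d\xi' . \tag{9}
$$
*The integral runs over triangles with sides $k,k',q$, and $\beta,\beta'$ are the angles that $k,k'$ make with the side $q$.*

*Proof.* In the convolution, the two momenta have directions $\vartheta\pm\beta$ and $\vartheta\mp\beta'$. Put $\gamma=\beta+\beta'$. The area element is $dk\,dk'/\sin\gamma$, and the spinors contribute $ie^{i\vartheta\pm i(\beta-\beta')/2}\cos(\gamma/2)$. Add the two signs and use
$$4kk'\sin^2(\gamma/2)=(k+k')^2-q^2. \tag{10}$$
This gives (9). ∎

Formula (9) has no singularity at $q=0$, because the factor $\cos(\gamma/2)$ prevents counterpropagating atoms from forming a molecule. This cancellation underlies the stability result of Theorem 4.

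## III. Ground-state (GS) and excited-state (ES) solitons

**Theorem 1.** *For every $S\ge0$, $\lambda>0$ and $N>0$ there is a finite $\alpha_S>\lambda^2$ with the following properties.*

*(i) Least-energy solitons exist for $\alpha<\alpha_S$ and do not exist for $\alpha>\alpha_S$. All three of their components are nonzero.*

*(ii) For $\alpha<\alpha_S$ and all sufficiently large $m$, they also minimize $E$ in $X_{S,m}$. Their set is orbitally stable in $H^1$, for all time, against perturbations in $X_{S,m}$, including all axisymmetric ones.*

For $S\ge1$ every component carries vorticity, so these are the full vortices of [5]. To describe their binding, put
$$\Lambda(s)=(n/j)^{4/3}e^{-s/n}.$$

**Theorem 2.** *There is $c_0\in(0,1]$ such that, whenever $n\le c_0j$:*

*(i) every soliton satisfies $\varepsilon+\|\phi\|_\infty^2+\|\psi\|_\infty^2\le C\Lambda(c)$;*

*(ii) for $0\le\delta\le\delta_0$, least-energy solitons satisfy $\varepsilon\ge c\Lambda(C)$, with constants depending only on $\delta_0$;*

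*(iii) $c\Lambda(C)\le\alpha_S/\lambda^2-1\le C\Lambda(c)$.*

Both proofs start from trial fields. Let $e(n)=\inf\{E(U):U\in X_S,\ \mathcal N(U)\le n\}$.

**Lemma 3.** *If $n\le c_0j$ and $0\le\delta\le\delta_0$, then $e(n)\le-cn\Lambda(C)$, with constants depending only on $\delta_0$.*

*Proof.* We construct $\phi$ with $n_a=n/2$ and $T\le Cn$, such that $g=\phi_1\phi_2$ obeys $\frac14\|\nabla g\|^2\le C_1\|g\|^2$ with an absolute $C_1\ge1$. Taking $\psi=\eta g$, with $\eta=1/(C_1+\delta_0)$, gives
$$E\le T/2-\eta\|g\|^2. \tag{11}$$
By (6) applied to $\phi_2$, we have $\|g\|^2\le Cn^2/j$. Hence $\mathcal N\le n$ if $c_0$ is small. Let $M$ be a large constant, depending on $\delta_0$.

*Case $n\ge2M$.* Here $S\ge1$. Put $\rho^3=Mj/n$, so that $1\le\rho^3\le S$. Fix a smooth bump $\chi\ge0$ supported in $(0,1)$, and take
$$\phi_1=A\chi\big((r-S)/\rho\big)e^{iS\theta},\qquad\phi_2=\partial_+\phi_1. \tag{12}$$
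Then $(D-1)\phi=(-(\nabla^2+1)\phi_1,0)$ has modulus at most $CA\rho^{-2}$. Also $|\phi|+|\nabla\phi|\le CA$, and $|\phi_2|\ge|\phi_1|/2$ where $\chi'\le0$. Thus $n$ is comparable to $A^2j\rho$, $\|g\|^2$ is comparable to $n^2/(j\rho)$, and $T\le Cn\rho^{-4}$. The bound on $\nabla g$ holds as well. For large $M$, (11) yields $E\le(C-c\eta M)n\rho^{-4}\le-n\rho^{-4}$.

*Case $n<2M$.* Take $\phi=\sqrt{n/2}\,F^{(0)}$, where $F$ is the indicator of $[0,1]$ and $\kappa=(jy)^{-2/3}$ with $y$ large. Then $T\le\kappa^2n$, and $\hat g$ is supported in $q\le4$. Write $q=2\cos b$ and consider
$$\sqrt\kappa\le b\le c\min\big(1,1/(j\kappa)\big).$$
There $(k+k')^2-q^2\le16b^2$. Equation (10) and the law of tangents give $|\beta-\beta'|\le C\kappa b$, so the cosine in (9) exceeds $1/2$. Hence $|\hat g|\ge cn\kappa/b$.

The ratio of the endpoints of this range is at least $cy^{1/3}$, so $\|g\|^2\ge cn^2\kappa^2\ln y$. Choose $y=e^{M'/n}$ with $M'$ large. Then (11) gives $E\le-n\kappa^2=-nj^{-4/3}e^{-4M'/(3n)}$, which suffices because $n<2M$. ∎

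*Proof of Theorem 1.* (i) The function $e(n)$ is nonincreasing, so Lemma 3 gives $e(n)<0$ for all $n>0$ and $\delta\ge0$. For $\delta<0$ we have $E=E_0+|\delta|n_a/2$, where $E_0$ is the energy at $\delta=0$. Therefore $e(n)<0$ exactly when $\delta>-d$, where
$$d=\sup\{-2E_0(U)/n_a:\ U\in X_S,\ \mathcal N(U)\le n,\ \phi\ne0\}. \tag{13}$$
By Lemma 3 and (3), $0<d<\infty$. Set $\alpha_S=\lambda^2(1+d)$.

If $\delta<-d$, every nonzero field has $E>0$. Spreading a purely molecular field makes $E\to0$, so there is no minimizer.

Let $\delta>-d$. Since $E(sV)\le s^3E(V)$ for $s\ge1$,
$$E(V)\ge(\mathcal N(V)/n)^{3/2}e(n)\qquad\text{for }V\in X_S,\ \mathcal N(V)\le n. \tag{14}$$
A minimizing sequence is bounded in $H^1$. The radial decay estimate $|V|^2\le C\|V\|_{H^1}^2/r$ makes the embedding $X_S\subset L^3$ compact. A weak limit $U$ therefore has $E(U)\le e(n)<0$, and (14) forces $\mathcal N(U)=n$. Both $Q$ and $\mathcal N$ converge, so the subsequence converges strongly in $H^1$.

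Since $I>0$, no component of $U$ vanishes. The Euler–Lagrange equations are (4). Pairing them with $U$ gives
$$(\varepsilon-\delta_-)n=2I-2e(n)>0, \tag{15}$$
so $U$ is a soliton.

(ii) Split $V\in X_{S,m}$, of norm $n$, into its harmonic $0$ and the rest: $V=V_0+V_\perp$. For $m\ge4j$, all windings in a component $f$ of $V_\perp$ have modulus at least $m/2$. Hence $m\|f/r\|\le2\|\nabla f\|$.

Multiply $f$ by an angular cutoff equal to one on a sector of angle $2\pi/m$ and supported on three such sectors. Ladyzhenskaya's inequality and the symmetry then give $\|f\|_4^4\le Cm^{-1}\|f\|^2\|\nabla f\|^2$. The terms of $I$ linear in $V_\perp$ vanish on angular integration. With $Q_\perp=Q(V_\perp)$ and $n_\perp=\mathcal N(V_\perp)$, Hölder's inequality and (14) yield
$$E(V)\ge e(n)+\frac{|e(n)|}{n}n_\perp+Q_\perp-C\sqrt{n/m}\,(Q_\perp+n_\perp).$$

For large $m$, the infimum in $X_{S,m}$ is thus $e(n)$, and every minimizing sequence has $V_\perp\to0$. By (i), it has a subsequence converging to a least-energy soliton. Stability follows by the Cazenave–Lions argument [10]: solutions that start ever closer to this set and later reach a fixed distance from it would, after normalization, form a minimizing sequence with no such subsequence. ∎

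*Proof of Theorem 2.* (i) Put $\kappa^2=\varepsilon+T/n_a$. By (5), $4I=\kappa^2n_a$ and $\|\nabla\psi\|^2\le\kappa^2n_a$. With $\zeta=(D-1)\phi$, we have the identity
$$\phi_1\phi_2=-\tfrac12\partial_-(\phi_2^2)-\zeta_1\phi_2 .$$
Integrating by parts, and applying (6) to $\psi$, gives
$$I\le\|\nabla\psi\|\Big(\tfrac12\|\phi_2\|_4^2+\frac{\kappa n_a}{\sqrt{4\pi j}}\Big).$$
Since $\|\phi\|_{(\kappa)}^2\le2\kappa^2n_a$, inequality (7) turns this into
$$1\le Cn\left[\ln\Big(1+\frac1{j\kappa^{3/2}}\Big)+\frac1j\right].$$
For $n\le c_0j$ the last term can be absorbed. Therefore $j\kappa^{3/2}\le(e^{c/n}-1)^{-1}\le Cne^{-c/(2n)}$. Thus $\varepsilon\le\kappa^2\le C\Lambda(c)$, and $\kappa\le1$ if $c_0$ is small.

Now (6) gives $\|\psi\|_\infty\le C\kappa$. For $S\ge1$ it also gives $\|\phi\|_\infty^2\le C(n/j)\kappa^{1/2}\le C\Lambda(c)$. For $S=0$, (8) gives the same bound for $\phi_<$, while (4) gives
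$$\|\phi_>\|_\infty\le C\|(D-1)^2\phi\|\le C\|\psi\|_\infty\sqrt n\le C\kappa\sqrt n .$$

(ii) This follows from (15) and Lemma 3.

(iii) The lower bound follows from (13) and Lemma 3. For each $\delta\in(-d,0)$ there is a soliton with $\varepsilon\ge|\delta|$, so (i) gives the upper bound. ∎

At $N=20$, Ref. [5] reports that solitons cease to exist below $\lambda_{\min}=0.42$–$0.91$ for $\alpha=0$, and above $\alpha_c=0.82$, $0.49$, $0.31$ for $\lambda=1$ and $S=2,3,4$. By Theorem 1, these values are not existence boundaries, although they may mark where the numerical iteration leaves $X_S$. The conclusion also holds for the real radial profiles used in [5]: both trial fields have real profiles up to constant phases, so the minimization can be restricted to that class.

## IV. Stability against arbitrary perturbations

**Theorem 3.** *Let $U(t)$ be a soliton with $n\le c_0j$. For any solution $U+w$ of Eq. (2), with no restriction on the size or symmetry of $w$,*
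$$\mathcal N(w(t))^{1/2}\le e^{\Gamma|t|}\,\mathcal N(w(0))^{1/2},\qquad\Gamma\le C(n/j)^{2/3}e^{-c/n}.$$
*If $\delta>0$, solutions of the linearized equations grow by at most $\sqrt2\,e^{\Gamma_1|t|}$, with $\Gamma_1\le C\Lambda(c)/\delta$.*

*Proof.* Write $w=(w_1,w_2,w_3)$ and define
$$Y_1=\mathrm{Im}\!\int\psi w_1^*w_2^*,\quad Y_2=\mathrm{Im}\!\int w_3(\phi_1w_2+\phi_2w_1)^*,\quad Y_3=\mathrm{Im}\!\int w_3w_1^*w_2^*.$$
Subtracting the equations for the two solutions gives
$$\frac d{dt}\big(\|w_1\|^2+\|w_2\|^2\big)=-4Y_1-2Y_2-4Y_3,\qquad\frac d{dt}\|w_3\|^2=2Y_2+2Y_3 .$$
The cubic term cancels in $d\mathcal N(w)/dt=-4Y_1+2Y_2$. We may therefore take $\Gamma=\|\psi\|_\infty+\|\phi\|_\infty$.

In the linearized equations $Y_3$ is absent, and the sum of the three squared norms has derivative $-4Y_1$. So we may take $\Gamma_1=\|\psi\|_\infty$. The kernel of $H_m^{-1}$ is positive, with integral $1/(\delta+\varepsilon)$, whence $\|\psi\|_\infty\le\|\phi\|_\infty^2/(2\delta)$. Both claims now follow from Theorem 2(i). ∎

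In the units of Eq. (1), no perturbation can double its norm before the time
$$t_*=c\,\lambda^{-2}\,(\lambda^2j/N)^{2/3}\,e^{c\lambda^2/N}. \tag{16}$$
At fixed $N$, $\lambda$ and $\alpha\le\lambda^2$, this exceeds any prescribed observation time for all sufficiently high charges. At fixed $N$ and $\alpha$, it does so for all charges at once when $\lambda$ is large.

Weakly bound states evolve slowly in any case, so a stricter test is to compare the growth rate with the binding energy $\varepsilon$. For the unstable rings with $\lambda=\alpha=0$, scaling makes the corresponding ratio independent of $N$. With SOC, the ratio tends to zero.

**Theorem 4.** *Fix $S\ge0$, and let $n\to0$ with $\delta$ in a compact subset of $(0,\infty)$. Least-energy solitons satisfy*
$$\varepsilon=\exp\left[-\frac{4\pi(1+\delta)+o(1)}{n}\right],\qquad\frac{\sup|\mathrm{Im}\,\omega|}{\varepsilon}\to0 .$$
*The supremum is over all eigenfrequencies $\omega$ of the linearized equations, in all azimuthal harmonics.*

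This covers the limit $\lambda\to\infty$ at fixed $N$ and $\alpha$.

*Proof.* It suffices to argue along sequences, passing to subsequences freely. We assume that $\delta$ converges, and constants may now depend on $S$ and on the range of $\delta$.

Put $\kappa=\sqrt\varepsilon$ and $L=\ln(1/\kappa)$. By Theorem 2, we may assume $nL\to\Theta\in(0,\infty)$. Equations (5) and (15) give
$$\|\phi\|_{(\kappa)}^2=4I\le2\kappa^2n,\qquad\|\psi\|^2\le C\kappa^2n,\qquad n_a/n\to1. \tag{17}$$
Apply (7) with $\kappa$ replaced by $\|f\|_{(\kappa)}/\|f\|\ge\kappa$. For a spinor in any single harmonic, this gives
$$\|f\|_4^4\le CL\|f\|^2\|f\|_{(\kappa)}^2 . \tag{18}$$

*Step 1: the limiting interaction.* Consider a sequence of single-harmonic spinors with $\|f\|_{(\kappa)}\le C\kappa$. Their parts in $D>0$ have profiles with $\int(1+\xi^2)|F|^2\le C$. We call the weak limit in this weighted space the *limit profile*.

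Take four such sequences $f^i$, in harmonics with $\ell_1+\ell_2=\ell_3+\ell_4$. Let $p_i$ be the integrals of their limit profiles, and put $g_0=1/[16\pi^3(1+\delta)]$. We claim that, for $\omega\to0$,
$$\big\langle[f^1,f^2],(H_m-\omega)^{-1}[f^3,f^4]\big\rangle=g_0\kappa^2L\,\big(p_1^*p_2^*p_3p_4\,W+o(1)\big) \tag{19}$$
in the following two cases:

(a) all $|\ell_i|\le\kappa^{-1/2}$, with
$$W=\frac2L\int_{L\sqrt\kappa}^{1/L}\cos[(\ell_1-\ell_2)b]\cos[(\ell_3-\ell_4)b]\,\frac{db}b ;$$

(b) $|\ell_1|>\kappa^{-1/2}$ and $\ell_3=\ell_4=0$, with $W=0$.

The part of $f^i$ with $|D-1|>R\kappa$ has $L^2$ norm at most $C/R$. By (18), removing it changes the left side of (19) by $O(\kappa^2LR^{-1/2})$. We may thus assume that the profiles are supported in $[-R,R]$, and let $R\to\infty$ at the end.

For two such profiles, $|F|*|G|$ is bounded and supported in $[-2R,2R]$. Hence (9) is at most $C_R\kappa(|2-q|+\kappa)^{-1/2}$ in modulus, and it vanishes for $q>2+2R\kappa$. Wavenumbers outside the range
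$$q=2\cos b,\qquad L\sqrt\kappa\le b\le1/L$$
therefore contribute $O(\kappa^2\ln L)=o(\kappa^2L)$.

Within this range, up to factors $1+o(1)$, the square root in (9) is $2b$, the measure $2\pi q\,|dq|$ is $8\pi b\,db$, and the symbol of $H_m-\omega$ is $1+\delta$. The law of cosines gives $\beta,\beta'=b+O(R\kappa/b)$.

In case (a), the phase in (9) is $(\ell-\ell')b+O(R/L)$, which yields (19). In case (b), the phase of the first pair is $\ell_1\gamma+o(1)$, and that of the second is $o(1)$. At fixed $k,k'$, Eq. (10) gives $db/b=(1+o(1))\,d\gamma/\gamma$. Integration by parts bounds $\int\cos(\ell_1\gamma)\,d\gamma/\gamma$ by $C/(|\ell_1|L\sqrt\kappa)\le C/L$. This proves the claim.

*Step 2: the soliton.* Let $P$ be the limit profile of $\phi/\sqrt n$, and let $p_0=\int P$. When all harmonics are zero, $W\to1$. By (17) and (19),
$$4I/(\kappa^2n)\to4g_0\Theta|p_0|^4\ge1 .$$
Thus $p_0\ne0$, and a constant phase rotation makes $p_0>0$.

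Pair the first equation in (4) with $G^{(0)}$, for compactly supported $G$. Equation (19) gives $(1+\xi^2)P=4g_0\Theta p_0^3$. Solving for $P$ and integrating, we find
$$4g_0\Theta p_0^2=\frac1\pi,\qquad P=\frac{p_0}{\pi(1+\xi^2)}. \tag{20}$$
It follows that $\|\phi\|_{(\kappa)}^2/(\kappa^2n)\to p_0^2/\pi=\int(1+\xi^2)P^2$. No norm is lost in the weak limit, so $\int P^2=1$. Hence $p_0^2=2\pi$ and $\Theta=2\pi(1+\delta)$, which is the formula for $\varepsilon$.

*Step 3: bounds on an unstable mode.* Suppose that $|\mathrm{Im}\,\omega|\ge c\kappa^2$ along a sequence. In the frame rotating with the soliton's phases, write the mode as
$$(u,u_3)e^{-i\omega t}+(v,v_3)e^{i\omega^*t},$$
where $u,v$ are spinors. By rotational symmetry, the two terms may be taken in harmonics $\ell$ and $-\ell$. They obey
$$(H_a-\omega)u=\psi\sigma v^*+u_3\sigma\phi^*,\qquad(H_m-\omega)u_3=2[\phi,u], \tag{21}$$
and the same equations with $u\leftrightarrow v$ and $\omega\to-\omega^*$. Define
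$$Z=2\langle[u,v],\psi\rangle,\qquad h(u)=\tfrac12\|u\|_{(\kappa)}^2+\langle u_3,H_mu_3\rangle-4\,\mathrm{Re}\langle u_3,[\phi,u]\rangle .$$
Pairing the equations with the mode gives
$$\omega(\|u\|^2+\|u_3\|^2)=h(u)-Z,\qquad-\omega^*(\|v\|^2+\|v_3\|^2)=h(v)-Z .$$
The imaginary parts show that the two norms in parentheses are equal, and we set them to one. Then $\mathrm{Im}\,\omega=-\mathrm{Im}\,Z$ and $h(u)+h(v)=2\,\mathrm{Re}\,Z$.

By (17), (18) and $nL\le C$,
$$\|[\phi,u]\|^2\le C\kappa\|u\|_{(\kappa)},\qquad|Z|\le C\kappa\big(\|u\|_{(\kappa)}\|v\|_{(\kappa)}\big)^{1/2}.$$
Since $H_m\ge\delta$, we get $h(u)\ge\frac12\|u\|_{(\kappa)}^2-C\kappa\|u\|_{(\kappa)}$, and likewise for $v$. Consequently $\|u\|_{(\kappa)}+\|v\|_{(\kappa)}\le C\kappa$ and $|\omega|\le C\kappa^2$. We may assume $2\omega/\kappa^2\to z\notin\mathbb R$.

*Step 4: the limiting spectrum is real.* Step 1 now applies to $u$ and $v$. Let $A,B$ be their limit profiles, and put $p=\int A$ and $p'=\int B^*$. Since $|Z|\ge c\kappa^2$, Eq. (19) excludes $|\ell|>\kappa^{-1/2}$ and shows that $pp'\ne0$. Define
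$$\tau=\lim\frac2L\int_{L\sqrt\kappa}^{1/L}\cos(2\ell b)\frac{db}b\in[-1,1].$$

Eliminate $u_3$ from (21) and pair with $G^{(\ell)}$. In (19), the term containing $v^*$ has $W\to\tau$, and the term containing $u_3$ has $W\to(1+\tau)/2$. Treating $v$ in the same way and using (20), we obtain
$$\pi(\xi^2+1-z)A=(1+\tau)p+\tau p',\qquad\pi(\xi^2+1+z)B^*=\tau p+(1+\tau)p'.$$
For $\tau=1$, this is the linearization of the one-dimensional Schrödinger equation with a point nonlinearity [11].

Let $s_\pm=\sqrt{1\pm z}$, with positive real parts. Solving for $A,B^*$ and integrating gives the condition
$$(s_--1-\tau)(s_+-1-\tau)=\tau^2 .$$
Put $\Sigma=s_++s_-$. Because $s_+^2+s_-^2=2$, the condition factors as
$$(\Sigma-2)(\Sigma-2\tau)=0 .$$
Thus $\Sigma$ is real and $(s_+-s_-)^2=4-\Sigma^2\ge0$. Both $s_\pm$ are then real, and so is $z$. This contradiction completes the proof. ∎

## V. Three-dimensional ES solitons

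In the 3D model of [4], the Laplacians in Eq. (1) are three-dimensional and the SOC stays planar. Equations (2), (4) and (5) hold with $(D-1)^2$ replaced by $(D-1)^2-\partial_z^2$. Now $T$ includes $\|\partial_z\phi\|^2$, and $n=N/\lambda$.

**Theorem 5.** *Let $\delta>0$ and $S\ge1$. With constants depending only on $\delta$:*

*(i) 3D least-energy solitons with charges $(S,S+1,2S+1)$ exist for all $n\ge Cj^{2/3}$;*

*(ii) for every 3D soliton with $n\le cj$, the estimates of Theorem 3 hold with $\Gamma\le C(n/j)^2$ and $\Gamma_1\le C(n/j)^4$.*

The two ranges overlap at large $S$, where they give full vortices with arbitrarily long lifetimes.

*Proof.* (i) Multiply (12) by $\chi(z/\rho^2)$, with $\rho=S^{1/3}$. Then $T\le Cn_aj^{-4/3}$, and $\|g\|^2$ is comparable to $n_a^2/j^2$. For $n_a=Mj^{2/3}$ with $M$ large, (11) is negative and the total norm is at most $Cj^{2/3}$. Hence $e(n)<0$.

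The bound $|I|\le Cn^{3/4}\|\nabla\phi\|^{3/2}$ keeps a minimizing sequence bounded in $H^1$. Along it, $I$ stays away from zero. By Lions' lemma [12], some unit balls therefore carry a norm bounded below. Axial symmetry keeps these balls within a bounded distance of the axis. After translations in $z$, there is thus a weak limit of norm $xn$, with $0<x\le1$.

The Brezis–Lieb splitting [13] and (14) give $e(n)\ge[x^{3/2}+(1-x)^{3/2}]e(n)$, so $x=1$. The sequence converges in $L^2$ and $L^3$, and its limit is a minimizer. It is a soliton by (15).

(ii) Put $\kappa^2=\varepsilon+T/n_a$. The planar slices of $\phi$ satisfy $\sup_z\|\phi(z)\|^2\le\|\phi\|\|\partial_z\phi\|\le\kappa n_a$. Applying (6) to each slice gives
$$\|\phi\|_4^4\le Cj^{-1}(\kappa^{3/2}+\kappa^3)n_a^2 .$$
From $\kappa^2n_a=4I\le C\sqrt n\,\|\phi\|_4^2$ we get $\kappa^4\le C(n/j)(\kappa^{3/2}+\kappa^3)$, so $\kappa\le1$ for small $n/j$. The bound $I\le\|\phi\|_4^4/(4\delta)$ then gives $\kappa\le C(n/j)^2$.

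Let $K=M(n/j)^2$. For $M$ large and then $c$ small, $\kappa\le K\le1$. The one-dimensional Sobolev inequality in $z$, Eq. (4) and $\|\psi\|^2\le C\kappa^2n$ give
$$\sup_z\|\phi(z)\|_{(K)}^2\le K^{-1}\big\|[(D-1)^2-\partial_z^2+K^2]\phi\big\|^2\le CKn\big(\|\phi\|_\infty^2+K^2\big).$$
By (6), $\|\phi\|_\infty^2\le CM^{-1/2}(\|\phi\|_\infty^2+K^2)$. For large $M$, this yields $\|\phi\|_\infty\le K$ and $\|\psi\|_\infty\le K^2/(2\delta)$. The proof of Theorem 3 now applies unchanged. ∎

## VI. Conclusion

The spin-orbit-coupled atomic-molecular BEC supports full vortex solitons of every charge in free space, in both 2D and 3D. In 2D they exist at every norm throughout $\alpha\le\lambda^2$, and the critical detuning approaches $\lambda^2$ as $S^{-4/3}$. They are orbitally stable within the classes $X_{S,m}$ for large $m$, and they survive arbitrary perturbations for at least the time (16). For each charge, strong SOC removes the azimuthal instability on the time scale set by the binding energy.

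The constants in the lifetime bounds have not been optimized, so these bounds do not certify the particular simulations at $N=20$, $\lambda=1$ in [5]. A remaining question is whether the growth rates in Theorem 4 vanish exactly. The limiting problem has a degenerate zero eigenvalue, and the answer depends on corrections beyond the order computed here.
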